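\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\nil}{nil}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\gen}[1]{\langle #1\rangle_2}

\begin{document}

\title[Symmetric elements in characteristic two]{Lie identities on symmetric elements of restricted enveloping algebras in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a restricted Lie algebra of any dimension over any field of characteristic $2$. We give necessary and sufficient conditions on $L$ for the symmetric elements of its restricted enveloping algebra to be bounded Lie Engel, Lie nilpotent, or Lie solvable. Together with the theorems of Siciliano and Usefi in odd characteristic, this settles the three problems in every positive characteristic.
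\end{abstract}
\subjclass[2020]{16S30, 16W10, 17B50, 17B60}

\maketitle

\section{Introduction}

For an associative algebra $A$ with involution, let $A^+$ and $A^-$ be the sets of symmetric and skew-symmetric elements. By a theorem of Amitsur \cite{A68,A69}, a polynomial identity on either set forces some polynomial identity on $A$. What a specific Lie identity on $A^+$ says about $A$ is a more delicate question. For group algebras see, for instance, \cite{GS,LSS}.

Let $L$ be a restricted Lie algebra over a field $\F$ of characteristic $p>0$. Its restricted enveloping algebra $u(L)$ carries the \emph{principal involution} $\top$, determined by $x^\top=-x$ for $x\in L$. Riley and Shalev \cite{RS} described when $u(L)$ is bounded Lie Engel, Lie nilpotent or, for $p>2$, Lie solvable. Lie solvability of $u(L)$ for $p=2$ was characterized by Siciliano and Usefi \cite{SU2}. For $p>2$, the same authors proved in \cite{SU1} that $u(L)^+$ has one of these three properties exactly when $u(L)$ has it; the skew-symmetric case is due to Siciliano \cite{Sal}. See also \cite{SU3} and the survey \cite{SU4}.

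These equivalences fail for $p=2$, as examples in \cite{Sal} show, and to our knowledge no characterization was available in that case. We give one for each of the three properties. Since $u(L)^+=u(L)^-$ when $p=2$, this completes both \cite{SU1} and \cite{Sal}.

A subset $S$ of $L$ is \emph{$2$-nilpotent} if there is an $m$ with $x^{[2]^m}=0$ for all $x\in S$. We write $\gen{S}$ for the restricted subalgebra generated by $S$, and $L'$ and $Z(L)$ for the derived subalgebra and the center. Call a Lie algebra \emph{quaternionic} if it is nilpotent of class at most $2$ and has either an abelian ideal of codimension at most $1$ or center of codimension at most $3$. Call a restricted Lie algebra \emph{almost quaternionic} if it is nilpotent and is quaternionic modulo some finite-dimensional $2$-nilpotent restricted ideal. We put $\LL=L\otimes_\F\bar\F$, where $\bar\F$ is the algebraic closure of $\F$.

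\begin{thm}\label{engel}
Let $L$ be a restricted Lie algebra over a field of characteristic $2$. Then $u(L)^+$ is bounded Lie Engel if and only if all of the following hold:
\begin{enumerate}
\item[1)] $L$ is nilpotent;
\item[2)] $L$ has a restricted ideal $N$ of finite codimension such that $\gen{N'}$ is finite-dimensional and $2$-nilpotent;
\item[3)] $\LL/I$ is quaternionic for some $2$-nilpotent restricted ideal $I$ of $\LL$.
\end{enumerate}
\end{thm}

\begin{thm}\label{nilpotent}
Let $L$ be a restricted Lie algebra over a field of characteristic $2$. Then $u(L)^+$ is Lie nilpotent if and only if $\LL$ is almost quaternionic.
\end{thm}

The solvable case needs a little more terminology. A \emph{character} of a restricted Lie algebra is a linear form $\chi$ with $\chi(y^{[2]})=\chi(y)^2$ for all $y$. If $K$ is nilpotent of class at most $4$, a linear form $\chi$ on $K$ is \emph{admissible} if this equality holds for all $y\in Z(K)+K'$ such that $\chi([y,K'])=0$. The \emph{rank} of a quadratic form is the codimension of the space of its zeros in the radical of its polar form. Finally, $\slt$ is the restricted Lie algebra of $2\times2$ matrices of trace zero; all its squares and commutators are scalar matrices.

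\begin{thm}\label{solvable}
Let $L$ be a restricted Lie algebra over a field of characteristic $2$. Then $u(L)^+$ is Lie solvable if and only if $\LL$ has a finite-dimensional $2$-nilpotent restricted ideal $I$ such that $H=\LL/I$ satisfies one of the following conditions.
\begin{enumerate}
\item[(i)] $H$ has an almost quaternionic restricted ideal of codimension at most $1$.
\item[(ii)] $H$ has an abelian restricted ideal $N$ with $H/N\cong\slt$, and each character of $N$ vanishes on $[e,N]$ for some $e\in H\setminus N$ with $\dim[e,N]<\infty$.
\item[(iii)] $\dim H/Z(H)<\infty$ and $H=K+\bar\F t$, where $K$ is a restricted ideal, nilpotent of class at most $4$, and the element $t$ (possibly zero) satisfies
\begin{equation}\label{toral}
t^{[2]}+t\in Z(H),\qquad y^{[2]}\in Z(H)\quad\text{for all }y\in[t,K].
\end{equation}
Moreover, for every admissible $\chi\in K^*$ the alternating form $\chi([x,y])$ on $K$ has rank at most $4$, and if it has rank $4$ then the quadratic form $\chi(y^{[2]})$ on $[t,K]$ has rank $0$ or $4$.
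\end{enumerate}
\end{thm}

None of (i)--(iii) is redundant, and $\dim H/Z(H)$ is unbounded in (iii); see Section 4. The reason for the new cases is that in characteristic $2$ the symmetric elements of $M_2(\F)$ under the symplectic involution are Lie nilpotent, and those of $M_4(\F)$ are Lie solvable. Our main tool is Proposition \ref{cover}. It replaces $L$ by a central extension whose enveloping algebra has the same multilinear identities with involution, and for which the problem is decided by the simple modules.

\section{Preliminaries}

All fields have characteristic $2$. Commutators are left-normed, and $\gamma_n$ and $\delta_n$ denote the terms of the lower central and derived series. The set $u(L)^+$ is a Lie subalgebra of $u(L)$ containing $L$. It is \emph{bounded Lie Engel} if it satisfies $[x,{}_n\,y]=0$ for some $n$. We refer to \cite{SF} for the PBW Theorem and other standard facts.

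\begin{thm}[\cite{A68,A69}]\label{amitsur}
An algebra with involution is PI as soon as its symmetric elements satisfy a polynomial identity.
\end{thm}

\begin{thm}[\cite{Pa,Pe}; see {\cite[Theorem 2.1]{SU2}}]\label{passman}
The algebra $u(L)$ is PI if and only if $L$ satisfies condition 2) of Theorem \ref{engel}.
\end{thm}

\begin{lem}[\cite{A65}]\label{indep}
Let $\psi_1,\dots,\psi_k\colon V\to W$ be linear maps such that no nontrivial linear combination of them has finite rank. If $V_0\subseteq V$ has finite codimension and $Y\subseteq W$ is finite-dimensional, then $\psi_1(a),\dots,\psi_k(a)$ are linearly independent modulo $Y$ for some $a\in V_0$.
\end{lem}

\begin{remark}\label{traces}
Symmetric elements of a quotient need not lift in characteristic $2$, but elements of $T(A)=\{a+a^\top\mid a\in A\}$ do. Since $[A^+,A^+]\subseteq T(A)\subseteq A^+$, the Lie algebra $A^+$ is solvable if and only if $T(A)$ is. Hence Lie solvability of $u(L)^+$ passes to $u(L/I)^+$ for every restricted ideal $I$. The converse holds if $I$ is finite-dimensional and $2$-nilpotent, because then $Iu(L)$ is nilpotent.
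\end{remark}

\begin{lem}\label{adnil}
If $u(L)$ is PI and $\ad x$ is nilpotent for every $x\in L$, then $L$ is nilpotent.
\end{lem}
\begin{proof}
Take $N$ as in Theorem \ref{passman}. The algebra $L$ acts on each of $L/N$, $N/\gen{N'}$ and $\gen{N'}$ through a finite-dimensional Lie algebra of nilpotent operators, which generates a finite-dimensional associative algebra. By Engel's Theorem these associative algebras are nilpotent.
\end{proof}

Whenever we speak of characters or of simple modules, the ground field is algebraically closed, and simple modules are restricted and finite-dimensional. We write $\rho$ for the representation on the module under discussion. By Engel's Theorem, an ideal of $\rho(L)$ consisting of nilpotent operators is zero if the module is simple.

Let $\chi$ be a character of a restricted ideal $M$ of $L$. Its \emph{stabilizer} is the restricted subalgebra $L^\chi=\{x\in L\mid\chi([x,M])=0\}$. A module \emph{lies over} $\chi$ if it has a nonzero vector on which $M$ acts by $\chi$. The next lemma is the restricted form of Blattner's criterion \cite{Bl}.

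\begin{lem}\label{blattner}
Suppose $\dim L/L^\chi<\infty$. The simple $L$-modules over $\chi$ are exactly the modules induced from simple $L^\chi$-modules on which $M$ acts by $\chi$. Consequently, for any restricted subalgebra $P\supseteq L^\chi$, they are exactly the modules induced from simple $P$-modules over $\chi$.
\end{lem}
\begin{proof}
Choose a basis $x_1,\dots,x_k$ of $L$ modulo $L^\chi$ and $a_j\in M$ with $\chi([x_i,a_j])=\delta_{ij}$. Let $U$ be a simple $L^\chi$-module on which $M$ acts by $\chi$, and filter the induced module by the degree in the $x_i$. On the associated graded space $a_j-\chi(a_j)$ acts as $\partial/\partial x_j$. So every nonzero submodule meets $1\otimes U$, and the induced module is simple. Conversely, the $\chi$-eigenspace of a simple $L$-module over $\chi$ is $L^\chi$-stable and contains such a $U$.
\end{proof}

Suppose that $N$ is an abelian restricted ideal of finite codimension, and put $R=u(N)$. Then $u(L)$ is a free right $R$-module of rank $q=2^{\dim L/N}$. As in \cite{RW}, we use the embedding
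\begin{equation}\label{regular}
u(L)\subseteq M_q(R)
\end{equation}
given by left multiplication. Let $\F$ be algebraically closed. Applying a character $\chi$ of $N$ to the entries gives the module induced from $\chi$, all of whose composition factors lie over $\chi$. A character of a restricted subalgebra of $N$ extends to $N$, as one sees by adjoining one element at a time. Thus, by the Nullstellensatz, an element of $R$ killed by all characters is nilpotent.

Let $\nil(N)$ be the space of $2$-nilpotent elements of $N$. By the PBW Theorem squaring is injective on $u(N/\nil(N))$, so the nilradical of $R$ is $\nil(N)R$. We call $N$ a \emph{tame ideal} if it is abelian, restricted, of finite codimension, and $\dim\nil(N)<\infty$. In that case the nilradical of $R$ is nilpotent, and every restricted ideal of $L$ consisting of $2$-nilpotent elements has dimension at most $\dim\nil(N)+\dim L/N$.

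A bilinear form $b$ on a module is \emph{invariant} if $b(av,w)=b(v,a^\top w)$ for all $a\in u(L)$. A module is \emph{symplectic} if it has a nondegenerate invariant alternating form. We call a simple module \emph{small} if it has dimension at most $2$ or is symplectic of dimension $4$.

For $a\in M_2(\F)$ put $\bar a=a+\operatorname{tr}(a)$. If a symplectic space is written as an orthogonal sum of planes, the adjoint of a matrix with $2\times2$ blocks $(a_{ij})$ is $(\bar a_{ji})$. So the self-adjoint operators form $\slt$ in dimension $2$. In dimension $4$ they form $\fs=\fs_0\oplus\fs_1$, where
\[
\fs_0=\left\{\begin{pmatrix}a&0\\0&d\end{pmatrix}: a,d\in\slt\right\},\qquad
\fs_1=\left\{\begin{pmatrix}0&b\\ \bar b&0\end{pmatrix}: b\in M_2(\F)\right\}.
\]
Here $\fs_0$ acts on $\fs_1$ by $b\mapsto ab+bd$, and the kernel of this action consists of the scalars. Since $b\bar b$, $a^2$ and $d^2$ are scalars,
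\begin{equation}\label{sp4}
g^2\in\F\ \text{ for }g\in\fs_1,\qquad (\ad g)^2|_{\fs_1}\in\F\ \text{ for }g\in\fs_0.
\end{equation}
In particular $[\fs_1,\fs_1]\subseteq\F$.

\begin{lem}\label{matrix}
Let $V$ be a simple $L$-module and $T=\rho(T(u(L)))$. If $V$ is small then $\delta_3(T)=0$; otherwise $T$ is not solvable. If $T$ is nilpotent then $\dim V\le2$.
\end{lem}
\begin{proof}
Since $\delta_3(M_2(\F))=0$, assume $n=\dim V\ge3$. If $\ker\rho$ is not $\top$-invariant, then $(\ker\rho)^\top$ maps onto $\End V$, and so $T=\End V$. Otherwise $\top$ induces the adjoint involution of a nondegenerate symmetric form, which is alternating or has an orthonormal basis.

Except in the alternating case with $n=4$, it follows that $T$ contains the elements $e_{ij}+e_{ji}$, $1\le i<j\le3$, where in the alternating case the $e_{ij}$ are block matrix units. These span a perfect Lie algebra.

In the remaining case $T=\F+\F e+\fs_1$, where $e$ is the projection onto the first plane. Then $T'\subseteq\F+\fs_1$ and $T''\subseteq\F$, while $\ad e$ is the identity on $\fs_1$.
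\end{proof}

\section{Proofs of the main results}

\begin{lem}\label{quat}
Let $K$ be a quaternionic restricted Lie algebra, $A=u(K)$ and $C=u(Z(K))$. Then $[A,A^+,A^+,A^+,A^+]=0$, and $s^4\in C$ for all $s\in A^+$.
\end{lem}
\begin{proof}
We may assume that $K$ is not abelian. All squares of elements of $K$ are central.

Suppose that $K=N\oplus\F x$ with $N$ an abelian ideal. Then $N\supseteq Z(K)$ is restricted and $A=R\oplus Rx$, where $R=u(N)$. The derivation $D=\ad x$ of $R$ has square zero, its kernel is central in $A$, and $A^+=R\oplus(\ker D)x$. For $s=r+cx\in A^+$ we have
\[
[s,r_1+r_2x]=r_2Dr+cDr_1+c(Dr_2)x .
\]
This element lies in $A^+$, and it is central if $Dr_2=0$. Also $s^2=r^2+c^2x^2+cDr\in R$, so $s^4\in C$.

Otherwise $K$ has a basis $x_1,x_2,x_3$ modulo $Z(K)$. Put $b_{ij}=[x_i,x_j]$ and $w=b_{23}x_1+b_{13}x_2+b_{12}x_3$. Then $w$ is central and $w^2\in C$. Write $s=s_0+s_1+s_2+s_3$, where
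\[
s_0\in C,\quad s_1\in\sum Cx_i,\quad s_2=\sum_{i<j}c_{ij}x_ix_j,\quad s_3=cx_1x_2x_3\qquad(c_{ij},c\in C).
\]
We have $s+s^\top=\sum c_{ij}b_{ij}+cw$. So if $s$ is symmetric, then $\sum c_{ij}b_{ij}=0$ and all $cb_{ij}$ vanish. It follows that $s_3$ is central, $s_3^2\in C$, and $[s_2,x_k]=c_{ij}w$ for $\{i,j,k\}=\{1,2,3\}$. Thus $[s,K]$ is central, and $\ad s$ lowers the degree in $x_1,x_2,x_3$ over the center of $A$. This gives the first assertion.

Index the three monomials $m_\alpha=x_ix_j$ by $\alpha=ij$. Modulo $C$ we have $m_\alpha^2\equiv b_\alpha m_\alpha$ and $[m_\alpha,m_\beta]\equiv b_\alpha m_\beta+b_\beta m_\alpha$. Hence $s_2^2\equiv(\sum c_\alpha b_\alpha)s_2=0$. Therefore $s^2\in C+Cw$ and $s^4\in C$.
\end{proof}

Put $\Pf(x,y,z,w)=[x,y][z,w]+[x,z][y,w]+[x,w][y,z]$. This Pfaffian also occurs in the treatment of algebras of class two in \cite[Lemma 3.2]{SU2}, where the two types of quaternionic algebras appear.

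\begin{lem}\label{nilsimple}
Let $K$ be nilpotent and let $U$ be a simple $K$-module. If $\dim U>1$, then $U$ is symplectic, and its invariant form is unique up to a scalar. If $\dim U\le2$, then $[x,y,z]$ and $\Pf(x,y,z,w)$ annihilate $U$ for all $x,y,z,w\in K$.
\end{lem}
\begin{proof}
For $x\in K$, some $x^{[2]^j}$ is central and acts on $U$ as a scalar. So $x$ acts nilpotently on the space of bilinear forms on $U$, and Engel's Theorem gives a nonzero invariant form $b$. By Schur's Lemma it is nondegenerate and unique up to a scalar, hence symmetric. If $\dim U>1$, then $\rho(K)$ is nilpotent and nonabelian, so $\rho([x,y])=1$ for some $x,y\in K$. Thus $b(v,v)=b(yv,xv)+b(xv,yv)=0$. For $\dim U=2$ we get $\rho(K)\subseteq\slt$, where both expressions vanish.
\end{proof}

\begin{lem}\label{pfaff}
Let $K$ be a nilpotent restricted Lie algebra over an algebraically closed field, spanned by a subset $X$ closed under brackets. Suppose that, for some $k$,
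\[
[x,y,z]^{2^k}=\Pf(x,y,z,w)^{2^k}=0\qquad\text{for all }x,y,z,w\in X.
\]
Then $K/I$ is quaternionic for some $2$-nilpotent restricted ideal $I$.
\end{lem}
\begin{proof}
For $i\ge3$, the algebra $\gen{\gamma_i(K)}/\gen{\gamma_{i+1}(K)}$ is abelian and generated by elements with zero $2^k$-th power. So $\gen{\gamma_3(K)}$ is $2$-nilpotent, and we may assume that $K'\subseteq Z=Z(K)$.

Let $\phi$ be the $2$-map of $Z$, which is semilinear, and regard a Pfaffian of elements of $X$ as an element $P$ of the symmetric square $S^2(Z)$. By the PBW Theorem the kernel of $S^2(Z)\to u(Z)$ is $\{z^2\mid\phi(z)=0\}$. It contains $(S^2\phi)^k(P)$, so $(S^2\phi)^{k+1}(P)=0$. Put $I=\ker\phi^{k+1}$. As $\phi^{k+1}$ embeds $Z/I$ semilinearly in $Z$, the image of $P$ in $S^2(Z/I)$ is zero.

Hence the forms $\mu([x,y])$ on $K/I$, with $\mu\in(Z/I)^*$, make up a vector space of alternating forms of rank at most $2$. Each nonzero one is $f\wedge g$ for a plane $\langle f,g\rangle$ in $(K/I)^*$. Any two of these planes meet nontrivially, since otherwise the sum of the two forms has rank $4$. So either all the planes contain a common $f\neq0$, or they all lie in a three-dimensional space. In the first case $\ker f$ is an abelian ideal; in the second the center has codimension at most $3$.
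\end{proof}

\begin{prop}\label{engelnec}
If $L$ is nilpotent and $T(u(L))$ is bounded Lie Engel, then $\LL/I$ is quaternionic for some $2$-nilpotent restricted ideal $I$.
\end{prop}
\begin{proof}
Let $L$ have class $c$ and let $T(u(L))$ be $n$-Engel. Let $G$ be the free nilpotent restricted Lie algebra of class $c$ on $x_1,\dots,x_4$. Let $J$ be the ideal of $u(G)$ generated by all $[a,{}_n\,b]$ with $a,b\in T(u(G))$. The algebra $B=(u(G)/J)\otimes\bar\F$ is a finite module over a finitely generated central subalgebra. So its simple modules are finite-dimensional and its Jacobson radical is nilpotent.

On a simple $B$-module, the $\bar\F$-span of $\rho(T(u(G)))$ is a nilpotent Lie algebra. Indeed, if $\F$ is infinite, the span is $n$-Engel and Engel's Theorem applies. If $\F$ is finite, then $\rho(u(G))$ is finite, and we apply Engel's Theorem before extending scalars.

By Lemmas \ref{matrix} and \ref{nilsimple}, the elements $[x_1,x_2,x_3]$ and $\Pf(x_1,\dots,x_4)$ lie in the radical of $B$. So their $2^k$-th powers lie in $J$ for some $k$. Every homomorphism $u(G)\to u(L)$ sending the $x_i$ into $L$ kills $J$. Now apply Lemma \ref{pfaff} with $K=\LL$ and $X=L$.
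\end{proof}

\begin{proof}[Proof of Theorem \ref{engel}]
Necessity follows from Theorems \ref{amitsur} and \ref{passman}, Lemma \ref{adnil} and Proposition \ref{engelnec}.

For sufficiency we may assume that $\F=\bar\F$. Put $A=u(L)$. We first check that $IA$ is nil of bounded index. Since $\gen{N'}A$ is nilpotent, for this purpose we may take $N$ abelian. Under \eqref{regular}, elements of $(I\cap N)A$ have their entries in $(I\cap N)R$, which satisfies $r^{2^k}=0$ for some $k$. By the Cayley--Hamilton Theorem they satisfy $a^{q2^k}=0$. Moreover $I/(I\cap N)$ is finite-dimensional, so $IA$ is nilpotent modulo $(I\cap N)A$. This proves the claim.

Choose $j$ with $L^{[2]^j}\subseteq Z(L)$. By Lemma \ref{quat}, applied to $L/I$, we have $s^{2^{j+2}}\in u(Z(L))+IA$ for all $s\in A^+$. So there is an $m$ such that all $s^{2^m}$ are central, that is, $(\ad s)^{2^m}=0$.
\end{proof}

Lie nilpotence and Lie solvability of $u(L)^+$ are multilinear conditions and are unaffected by field extension. \emph{For the rest of this section $\F$ is algebraically closed.}

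\begin{prop}\label{cover}
Let $N$ be an abelian restricted ideal of finite codimension in $L$, and let $Y$ be a finite-dimensional subspace of $L$. There is a restricted Lie algebra $\tilde L$ with the following properties.
\begin{enumerate}
\item[1)] As a Lie algebra $\tilde L=L\oplus\Phi$ with $\Phi$ central. The projection $\tilde L\to L$ is a restricted homomorphism, and the two $2$-maps agree on $\gen{Y}$.
\item[2)] $\tilde N=N\oplus\Phi$ is a tame ideal of $\tilde L$.
\item[3)] Every multilinear identity with involution of $u(L)$ holds in $u(\tilde L)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $x_1,\dots,x_r$ be a basis of $L$ modulo $N$, and let $\mathcal E$ be the image of $u(L/N)$ in $\End N$. Extend a basis $\mathcal B_0$ of the space of finite-rank elements of $\mathcal E$ to a basis $\mathcal B_0\cup\mathcal B_1$ of $\mathcal E$. Choose a finite-dimensional $\mathcal E$-submodule of $N$ containing the images of the elements of $\mathcal B_0$ and the $N$-components of all $[x_i,x_j]$, all $x_i^{[2]}$ and all elements of $Y$. Let $W$ be the restricted subalgebra it generates. Then $W$ is an ideal, and $P=W+\sum\F x_i$ is a restricted subalgebra containing $Y$.

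Let $\{c_j\}$ be a basis of a complement of $W$ in $N$, and let $\Phi$ be the free abelian restricted Lie algebra on symbols $z_j$. Modify the $2$-map of $L\oplus\Phi$ by adding the semilinear map that vanishes on $P\oplus\Phi$ and sends $c_j$ to $z_j$. Since this map has central values, we obtain a restricted Lie algebra $\tilde L$ satisfying 1). The relations $z_j=c_j^2+c_j^{[2]}$, with $c_j^{[2]}$ taken in $L$, merely eliminate the $z_j$. So $\tilde R=u(\tilde N)$ is the polynomial ring $u(W)[c_j]$. In other words, $\tilde N$ is the direct sum of $W$ and the free abelian restricted Lie algebra on the $c_j$, and $\nil(\tilde N)=\nil(W)$. As $u(W)$ is noetherian, its nilradical is nilpotent, and the PBW Theorem gives $\dim\nil(W)<\infty$. This proves 2).

Both $u(L)$ and $u(\tilde L)$ are spanned by products of a PBW monomial in the $x_i$ with elements of $N$. Substitute such products into a multilinear identity of $u(L)$, keeping the monomials fixed and regarding all the factors $a_1,\dots,a_k\in N$ as variables. Move the $a_i$ to the right, and straighten the remaining words in $u(P)$. In both algebras we get the same formula $\sum_m m\,G_m$, where $m$ runs over the PBW monomials in the $x_i$ and each $G_m$ has the form
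\[
G=\sum_{\phi_1,\dots,\phi_k\in\mathcal B_0\cup\mathcal B_1}w_{\phi_1\dots\phi_k}\,\phi_1(a_1)\cdots\phi_k(a_k),\qquad w_{\phi_1\dots\phi_k}\in u(W).
\]
We know that $G$ vanishes identically in $R=u(N)$, and must show that it does so in $\tilde R$.

Let $\xi_j$ be indeterminates. The homomorphism of $u(W)$-algebras $\iota\colon\tilde R\to R[\xi_j]$ given by $c_j\mapsto c_j+\xi_j$ is injective, as one sees from leading terms. We claim that, for $g_\phi\in R[\xi_j]$,
\begin{equation}\label{replace}
\sum_\phi g_\phi\,\phi(a)=0\ \text{ for all }a\in N
\ \Longrightarrow\
\sum_\phi g_\phi\,\iota(\phi(a))=0\ \text{ for all }a\in N,
\end{equation}
where on the left $\phi(a)$ is viewed in $R$. The $g_\phi$ are $\F[\xi_j]$-combinations of PBW monomials in a basis of some finite-dimensional subspace $Y_1\subseteq N$. By Lemma \ref{indep} there is an $a$, killed by $\mathcal B_0$, such that the $\phi(a)$ with $\phi\in\mathcal B_1$ are independent modulo $Y_1$. The PBW Theorem then gives $g_\phi=0$ for $\phi\in\mathcal B_1$. For $\phi\in\mathcal B_0$ the map $\iota$ fixes $\phi(N)\subseteq W$ pointwise. This proves \eqref{replace}.

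Applying \eqref{replace} to the variables $a_1,\dots,a_k$ in turn, we find that $\iota$ kills every value of $G$ in $\tilde R$. This proves 3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nilpotent}]
Suppose that $u(L)^+$ is Lie nilpotent. Then $L$ and $T(u(L))$ are nilpotent Lie algebras, and both properties pass to quotients of $L$. By Theorems \ref{amitsur} and \ref{passman} we may assume that $L$ has an abelian restricted ideal of finite codimension. The algebra $\tilde L$ of Proposition \ref{cover} has the same two properties. By Proposition \ref{engelnec}, it is quaternionic modulo a $2$-nilpotent restricted ideal, which is finite-dimensional since $\tilde N$ is tame. Thus $\tilde L$, and with it $L$, is almost quaternionic.

Conversely, let $L$ be nilpotent and $L/I$ quaternionic, with $I$ finite-dimensional and $2$-nilpotent. Put $A=u(L)$. We show by induction on $\dim I$ that $[A,A^+,\dots,A^+]=0$ for commutators of some length. For $I=0$ this is Lemma \ref{quat}. Otherwise there is a nonzero $z\in I\cap Z(L)$ with $z^{[2]}=0$. By induction $\ad A^+$ acts nilpotently on $A/zA$. It does so on $zA$ too, since this bimodule is a homomorphic image of $A/zA$.
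\end{proof}

We turn to Lie solvability.

\begin{lem}\label{criterion}
Suppose that $L$ has a tame ideal or that $\dim L/Z(L)<\infty$. Then $u(L)^+$ is Lie solvable if and only if all simple $L$-modules are small.
\end{lem}
\begin{proof}
Necessity is given by Lemma \ref{matrix}. Conversely, let $N$ be the tame ideal or the center, and let $J$ be the ideal of $A=u(L)$ generated by $\delta_3(T(A))$. It kills all simple modules, so $J^q$ kills every module induced from a character of $N$. Under \eqref{regular}, the entries of the elements of $J^q$ therefore lie in the nilradical of $R$.

If $N$ is tame, this nilradical is nilpotent. If $N$ is central, then $T(A)$, $J$ and $J^q$ are finitely generated $R$-modules, so the entries lie in a finitely generated nil ideal. In both cases $J$ is nilpotent, and so $T(A)$ is solvable.
\end{proof}

\begin{lem}\label{induce}
Let $H=K\oplus\F x$ with $K$ a restricted ideal. Let $V$ be a simple $H$-module and $U$ a simple $K$-submodule. Then $V$ is small in each of the following cases:
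\begin{enumerate}
\item[1)] $\dim U=1$;
\item[2)] $U$ is symplectic of dimension $2$;
\item[3)] $\dim U=2$, $x^{[2]}\in K$, and $U$ is induced from a one-dimensional module of a restricted ideal of $K$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $V=U+xU$, either $V=U$ or $V$ is induced from $U$. This settles 1), and in the other cases we may assume that $V$ is induced.

Write $x^{[2]}\in\alpha x+K$. The map $E\colon u(H)\to u(K)$, $g_0+g_1x\mapsto g_1$, is a homomorphism of $u(K)$-bimodules. If $b$ is a nondegenerate invariant symmetric form on $U$, then
\[
(g\otimes v,\ h\otimes w)\longmapsto b\bigl(v,E(g^\top h)w\bigr)
\]
is an invariant form on the induced module $U\oplus xU$. Its block matrix is $\left(\begin{smallmatrix}0&b\\ b&\alpha b\end{smallmatrix}\right)$. So it is nondegenerate and symmetric, and it is alternating if $b$ is alternating or $\alpha=0$. This gives 2). Using the construction twice gives 3).
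\end{proof}

The next lemma is a dimension formula of the kind familiar from the orbit method (cf.\ \cite{WK}).

\begin{lem}\label{dimension}
Let $K$ be nilpotent of class at most $4$, with $\dim K/Z(K)<\infty$. For an admissible $\chi\in K^*$, let $2r$ be the rank of the form $\chi([x,y])$. Then $K$ has a simple module of dimension $2^r$ on which $Z(K)$ acts by $\chi$. Conversely, the dimension and central character of every simple $K$-module arise in this way from an admissible form.
\end{lem}
\begin{proof}
Put $M=\{y\in Z(K)+K'\mid\chi([y,K'])=0\}$. Since $\gamma_5(K)=0$, this space contains $Z(K)+\gamma_3(K)$, and its elements have central squares. So $M$ is a restricted ideal, and admissibility says that $\chi|_M$ is a character. Let $S$ be its stabilizer. For $a,b\in S$ and $y\in K'$ we have
\[
\chi([[a,b],y])=\chi([a,[b,y]])+\chi([b,[a,y]])=0,
\]
because $\gamma_3(K)\subseteq M$. Thus $S'\subseteq M$.

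Let $2r_0$ be the rank of $\chi([x,y])$ on $S$. On a simple $S$-module where $M$ acts by $\chi$, we have $\rho([a,b])=\chi([a,b])$. So the radical of the form and all squares of elements of $S$ act as scalars. Hence $\rho(u(S))$ is the Clifford algebra of a nondegenerate quadratic form in $2r_0$ variables, and the module has dimension $2^{r_0}$. Since $M$ is totally isotropic and $S=M^\perp$, we have $r=r_0+\dim K/S$. By Lemma \ref{blattner}, every simple $K$-module over $\chi|_M$ has dimension $2^r$. Such modules exist because $M$ has finite codimension.

Conversely, let $U$ be a simple $K$-module. As $K''\subseteq Z(K)$, we can define $M$ by means of the central character of $U$. Then $\rho(M)$ is commutative, so $U$ lies over a character of $M$. Any linear extension of that character to $K$ is admissible.
\end{proof}

\begin{lem}\label{rank}
Let $H=K+\F t$, where $K$ is a nilpotent restricted ideal and \eqref{toral} holds. Let $V$ be a simple $H$-module, $U$ a simple $K$-submodule, and $Q$ the quadratic form $\rho(y^{[2]})$ on $[t,K]$. Then $V$ is small if and only if either $\dim U\le2$, or $\dim U=4$ and $Q$ has rank $0$ or $4$.
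\end{lem}
\begin{proof}
If $\dim U\le2$, use Lemmas \ref{nilsimple} and \ref{induce}. Assume that $\dim U>2$.

The idempotent $\ad t$ has kernel $H_0$ and image $H_1=[t,K]$. The polar form of $Q$ is $\rho([y,y'])$; let $Y$ be its radical. Then $\rho(Y)$ is an ideal of $\rho(H)$.

If $V$ is small then $V=U$, since otherwise $\dim V=2\dim U>4$. If $V=U$ then $\rho(Y)=0$. Otherwise $\rho(Y)$ would contain a nonzero central element of $\rho(K)$, that is, a nonzero scalar, whereas $\ad t$ is the identity on $\rho(Y)$. Thus both conditions in the statement imply that $Q$ has even rank $2m$, and we may assume this.

Now $Q(Y)=0$, so $\rho(Y)=0$. Choose a hyperbolic basis $x_i,y_i$ ($1\le i\le m$) of $\rho(H_1)$ and put $t_0=\sum x_iy_i$. Then $t_0^2=t_0$, and $\ad t_0$ is the identity on $\rho(H_1)$. For $a\in\rho(H_0)$, the Jacobi identity shows that $[t_0,a]$ commutes with $\rho(H_1)$, hence with $t_0$. So $[t_0,a]=[t_0,[t_0,a]]=0$. It follows that $\rho(t)+t_0$ is a scalar, and therefore $V=U$.

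With respect to the $K$-invariant alternating form of Lemma \ref{nilsimple}, the adjoint of $t_0$ is $t_0+m$. So $V$ is symplectic if and only if $m$ is even. Finally, $\rho(H_1)$ generates a Clifford algebra $M_{2^m}(\F)$, so $m\le2$ when $\dim U=4$.
\end{proof}

Every simple $K$-module embeds in a simple quotient of the induced $H$-module. So the last two lemmas give the following.

\begin{cor}\label{iii}
Let $H$ be as in the first sentence of condition {\rm(iii)}. All simple $H$-modules are small if and only if the rank conditions in {\rm(iii)} hold.
\end{cor}

For an abelian restricted ideal $N$ of finite codimension in $L$, put
\[
\Delta=\{x\in L\mid\dim[x,N]<\infty\}.
\]
This is the usual delta ideal (cf.\ \cite{Pa}); it is a restricted ideal containing $N$. Call a character $\chi$ of $N$ \emph{generic} if $L^\chi\subseteq\Delta$.

\begin{lem}\label{generic}
Let $N$ be a tame ideal of $L$.
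\begin{enumerate}
\item[1)] An element of $u(N)$ killed by all generic characters is nilpotent.
\item[2)] Let $P\supseteq N$ be a restricted subalgebra. There is a $k$ such that $g^{2^k}=0$ whenever $g\in u(P)$ kills all simple $P$-modules lying over generic characters.
\end{enumerate}
\end{lem}
\begin{proof}
1) Let $c\in u(N)$ be non-nilpotent. Its image in the reduced ring $u(N/\nil(N))$ is a nonzero combination of PBW monomials in a basis of $Y/\nil(N)$, for some finite-dimensional $Y$. Let $x_1,\dots,x_d$ be a basis of $L$ modulo $\Delta$. The centralizer of $\Delta$ in $N$ has finite codimension. By repeated use of Lemma \ref{indep}, it contains $a_1,\dots,a_d$ such that the $d^2$ elements $[x_i,a_j]$ are independent modulo $Y$.

By the PBW Theorem, $c\det([x_i,a_j])$ has nonzero image in $u(N/\nil(N))$. So some character does not kill it. This character is generic and does not kill $c$.

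2) Apply \eqref{regular} to $P$. By 1), the non-leading coefficients of the characteristic polynomial of $g$ lie in the nilradical of $R$, which is nilpotent. Now use the Cayley--Hamilton Theorem.
\end{proof}

Suppose that $L$ has a tame ideal $N$ and no nonzero $2$-nilpotent restricted ideal, and put $Z=Z(L)$. The ideal $N+Z$ is also tame, so we always take $N\supseteq Z$. Then the following hold.
\begin{enumerate}
\item[(F1)] An element of $L$ that kills every simple module is zero.
\item[(F2)] For nonzero $z,z'\in Z$ there is a generic character $\chi$ of $N$ with $\chi(z)\chi(z')\ne0$.
\end{enumerate}
Indeed, the elements in (F1) form a restricted ideal, which is $2$-nilpotent by Lemma \ref{generic}. For (F2), note that $\nil(Z)=0$. So $zz'$ is a nonzero element of the reduced ring $u(Z)$, and Lemma \ref{generic} applies again.

\begin{prop}\label{structure}
Suppose that $L$ has a tame ideal and no nonzero $2$-nilpotent restricted ideal, and that all simple $L$-modules are small. Then one of the following holds.
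\begin{enumerate}
\item[(A)] $L$ has an abelian restricted ideal with quotient $\slt$.
\item[(B)] $L=K+\F t$ satisfies \eqref{toral}, where $K\supseteq Z$ is a restricted ideal, nilpotent of class at most $4$, and every element of $K/Z$ is $2$-nilpotent. Moreover, either $t=0$, or $t\notin K$ and $y^{[2]}\ne0$ for some $y\in[t,K]$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $N^{[2]}\subseteq Z$, every element of $L/Z$ is $2$-algebraic. It therefore has a Jordan decomposition, and finite-dimensional tori have bases of toral elements \cite[Chapter 2, \S3]{SF}. If $L/Z$ has no nonzero torus, then $L$ is nilpotent by Lemma \ref{adnil}; in that case put $K=L$, $t=0$ and go to Step 5. Assume from now on that $L/Z$ has a nonzero torus.

\emph{Step 1: the nonzero tori of $L/Z$ are one-dimensional.}
Lift a toral basis of a nonzero finite-dimensional torus to $t_1,\dots,t_d\in L$. The $\ad t_i$ are idempotent, so $[t_i,t_j]=[t_i,[t_i,t_j]]=0$. Let $L=\bigoplus L_\alpha$, $\alpha\in\F_2^d$, be the root space decomposition.

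On a simple module $V$ the $t_i$ are diagonalizable and have at most two joint eigenspaces. Indeed, if $\dim V=4$, these eigenspaces are mutually orthogonal, hence nondegenerate and of even dimension. So at most one $L_\alpha$ with $\alpha\ne0$ acts nontrivially on $V$, and it interchanges the two eigenspaces. Its elements have scalar squares on $V$: this is clear if $\dim V=2$, and follows from \eqref{sp4} if $\dim V=4$.

By (F1), $y^{[2]}\in Z$ for $y\in L_\alpha$, $\alpha\neq0$, and the root spaces of distinct nonzero roots commute. Each nonzero $L_\alpha$ with $\alpha\ne0$ contains an element with nonzero square, for otherwise it would be a $2$-nilpotent restricted ideal. If there were two nonzero roots, (F2) would give a simple module on which both root spaces act nontrivially. So there is only one, and $d=1$.

Write $t=t_1$ and $L=L_0\oplus L_1$. For $a\in L_0$ put $\theta(a)=\ad a|_{L_1}$.

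\emph{Step 2: the action of $L_0$.}
By Step 1, the semisimple part of $a\in L_0$ modulo $Z$ is $\tau(a)t$ for some $\tau(a)\in\F$. So $L_0$ is nilpotent by Lemma \ref{adnil}, and $\theta(a)+\tau(a)$ is a nilpotent operator. In every simple module, $(\ad\rho(a))^2$ acts on $\rho(L_1)$ as a scalar, by \eqref{sp4} or trivially. By (F1) we get $\theta(a)^2=\tau(a)^2$. On linearizing, we see that all commutators in $\theta(L_0)$ are scalars.

If these commutators all vanish, then $\tau$ is a character of $L_0$, and $K=\ker\tau\oplus L_1$ is a restricted ideal of codimension $1$. Every element of $K/Z$ is $2$-nilpotent, so $K$ is nilpotent by Lemma \ref{adnil}. In this case go to Step 5.

Otherwise choose $a,b\in L_0$ with $[\theta(a),\theta(b)]=1$. Then $\theta(a)$ and $\theta(b)$ generate an algebra $\mathcal M\cong M_2(\F)$, in which $\mathfrak g=\langle1,\theta(a),\theta(b)\rangle$ corresponds to $\slt$. Steps 3 and 4 show that (A) holds.

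\emph{Step 3: $L_1$ is abelian.}
If not, the form $\rho([y,y'])$ on $L_1$ is nonzero for some simple module $V$. The quotient $E$ of $L_1$ by the radical of this form has dimension $2$ or $4$. It is a module for $L/(L_1+Z)\cong L_0/Z$, on which $[a,b]$ acts as the identity.

For $c\in L_0$ and $y\in L_1$ we have $[[c,y],y]=[c,y^{[2]}]=0$. If $\dim E=2$, this forces $L_0$ to act on $E$ by scalars, which is impossible. If $\dim E=4$, then $\rho(L_1)$ generates $\End V=M_4(\F)$. A simple submodule $U$ of $E$ has dimension at least $2$ and is killed by $L_1$. So $V\otimes U$ is a simple $L$-module of dimension at least $8$, again a contradiction.

\emph{Step 4: $\theta(L_0)=\mathfrak g$ and $\ker\theta$ is abelian.}
Let $\chi$ be a character of the abelian restricted ideal $M=L_1+Z$ such that $f=\chi|_{L_1}\ne0$; such characters exist by Step 1. Since $M^{[2]}\subseteq Z$, any simple $L$-module with central character $\chi|_Z$ lies over $\chi$. Its kernel is contained in $L^\chi$, so Lemma \ref{blattner} applies and gives $\dim f\theta(L_0)=\dim L/L^\chi\le2$. On the other hand, $f$ is not a common eigenvector of $\theta(a)$ and $\theta(b)$. Hence $f\theta(L_0)=f\mathfrak g$ has dimension exactly $2$. In particular $f$ is killed by a nonzero element of $\mathcal M$, so $f\mathcal M$ is a simple $\mathcal M$-module.

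Every element of $\theta(L_0)$ is congruent modulo $\mathfrak g$ to an element $c$ that centralizes $\mathcal M$ and has square zero. Such a $c$ induces a nilpotent endomorphism of $f\mathcal M$, so $f\mathcal Mc=0$. For $g\in\theta(L_0)$, the scalar $[c,g]$ therefore kills $f$ and is zero. Thus $c(L_1)$ is an ideal of $L$ on which every character of $M$ vanishes. Its elements are $2$-nilpotent and have central squares, so these squares are zero. By hypothesis $c(L_1)=0$. Hence $\theta(L_0)=\mathfrak g$.

Put $C=\ker\theta$. If $C'\ne0$, then $C'$ contains a nonzero $z\in Z(L_0)$, and $z\in Z$ because $[C,L_1]=0$. By (F2) we can choose $\chi$ as above with $\chi(z)\ne0$. As $L^\chi$ has codimension $2$, a simple module over $\chi$ is induced from a one-dimensional module of $L^\chi\supseteq C$. But $z\in C'$ kills such a module, a contradiction. So $C\oplus L_1$ is an abelian restricted ideal with quotient $\mathfrak g\cong\slt$.

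\emph{Step 5: $K$ has class at most $4$.}
By (F1) it suffices to show that $\gamma_5(\rho(K))=0$ on every simple $L$-module $V$. Every element of $\rho(K)$ has a single eigenvalue. If $\dim V=2$, this gives $\rho(K)\subseteq\slt$.

If $\dim V=4$, then $\rho(K)\subseteq\fs$. Let $\Theta$ be the space of operators induced by $\rho(K)$ on $(\F+\fs_1)/\F\cong\fs_1$. They are nilpotent, so by \eqref{sp4} they have square zero and therefore commute. A nonzero product of three of them would give eight independent vectors in $\fs_1$, so $\Theta^3=0$. Since the kernel of the action of $\fs_0$ on $\fs_1$ is $\F$, we get $\gamma_{i+1}(\rho(K))\subseteq\F+\Theta^i\fs_1$ for $i\ge1$. Thus $\gamma_4(\rho(K))\subseteq\F$, and (B) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solvable}]
We use twice the following observation: if $D$ is an abelian restricted ideal and $x^{[2]}\in D$, then $D+\F x$ is quaternionic.

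First, the class of algebras satisfying one of (i)--(iii) is closed under quotients. This is clear for (i), and for (iii) it follows from Corollary \ref{iii}. Condition (ii) passes to $H/J$ if $J\subseteq N$. If $J\not\subseteq N$, then $H/(N+J)$ is abelian of dimension at most $2$ with zero $2$-map, so $H/J$ satisfies (i).

\emph{Sufficiency.} By Remark \ref{traces} we must show that $u(H)^+$ is Lie solvable. In case (iii) this follows from Corollary \ref{iii} and Lemma \ref{criterion}.

In case (i), let $K$ be the given ideal. By Theorem \ref{passman}, $u(K)$ is PI, and so is $u(H)$, which embeds in $M_2(u(K))$. By the same theorem and Remark \ref{traces}, we may assume that $H$ has an abelian restricted ideal of finite codimension. Apply Proposition \ref{cover}, taking for $Y$ a finite-dimensional $2$-nilpotent restricted ideal of $K$ with quaternionic quotient. Then $K\oplus\Phi$ is almost quaternionic. Its simple modules have dimension at most $2$, by Theorem \ref{nilpotent} and Lemma \ref{matrix}. By Lemmas \ref{nilsimple} and \ref{induce}, all simple $\tilde H$-modules are small. Hence $u(\tilde H)^+$ is Lie solvable by Lemma \ref{criterion}, and so is $u(H)^+$.

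In case (ii), apply Proposition \ref{cover} with $Y=[\Delta,N]$. Every character of $\tilde N$ agrees on $\gen{Y}$ with a character of $N$, so $\tilde H$ also satisfies (ii). We may therefore assume that $N$ is tame. Let $V$ be a simple module, lying over $\chi$. The nonzero restricted subalgebra $H^\chi/N$ of $\slt$ contains a one-dimensional restricted subalgebra $P/N$, and the $\chi$-eigenspace of $V$ contains a $P$-stable line $\ell$.

Let $K/N$ be a plane in $\slt$ containing $P/N$ and the scalars. Then $P$ is a restricted ideal of $K$, $K$ is a restricted ideal of $H$, and $x^{[2]}\in K$ for all $x\in H$. The module $u(K)\ell$ either has a one-dimensional submodule, or is simple and induced from $\ell$. By Lemma \ref{induce}, $V$ is small, and Lemma \ref{criterion} applies.

\emph{Necessity.} Let $u(L)^+$ be Lie solvable. By Theorems \ref{amitsur} and \ref{passman}, Remark \ref{traces}, Proposition \ref{cover} and closure under quotients, we may assume that $L$ has a tame ideal. Its largest $2$-nilpotent restricted ideal is then finite-dimensional, and the quotient again has a tame ideal. So we may assume that $L$ satisfies the hypotheses of Proposition \ref{structure}.

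In case (A), let $N$ be the ideal given there. It meets a tame ideal in a subspace of finite codimension, so it is tame. By Lemma \ref{blattner}, $L^\chi\ne N$ for every character $\chi$, as there is no simple module of dimension $8$. Let $e_1,\dots,e_d$ be a basis of $\Delta$ modulo $N$. For generic $\chi$ the forms $\chi([e_i,\,\cdot\,])$ on $N$ are then linearly dependent. By Lemma \ref{generic}, all the determinants $\det([e_i,a_j])$ with $a_1,\dots,a_d\in N$ are nilpotent. So these forms are dependent for every character $\chi$, which is (ii).

In case (B), let $N\supseteq Z$ be a tame ideal. Then $N\subseteq K$, because $N^{[2]}\subseteq K$ and $L/K$ is a torus. If $\Delta=L$, then $\dim L/Z<\infty$, and (iii) holds by Corollary \ref{iii}. Let $\Delta\ne L$; we prove (i).

Suppose first that $\Delta$ lies in a nilpotent restricted ideal $P$ of codimension $1$. This is the case if $K=L$, since then $L/\Delta$ is finite-dimensional and $2$-nilpotent. It is also the case if $\Delta\subseteq K\ne L$. By Lemma \ref{blattner}, simple $P$-modules over generic characters induce to simple $L$-modules, and so have dimension at most $2$. By Lemmas \ref{nilsimple}, \ref{generic} and \ref{pfaff}, $P$ is quaternionic modulo a $2$-nilpotent restricted ideal. This ideal is finite-dimensional because $N$ is tame in $P$. So (i) holds.

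There remains the case $\Delta\not\subseteq K$. Put $L_1=[t,K]$. An element of $\Delta\setminus K$ acts bijectively on $(L_1+Z)/Z$, so $L_1\subseteq\Delta$. Put $D=K\cap\Delta$; then $L_1+N\subseteq D\ne K$. Fix $y\in L_1$ with $y^{[2]}\ne0$. Let $\chi$ be any generic character with $\chi(y^{[2]})\ne0$, and let $U_0$ be a simple $D$-module over $\chi$. The induced $K$-module $U$ is simple by Lemma \ref{blattner}.

If $\dim U>2$, then by Lemma \ref{rank} we have $\dim U=4$, and the nonzero form $Q$ has rank $4$. So $L_1$ generates $\End U$, although it preserves $U_0$. This is impossible. Hence $\dim K/D=\dim U_0=1$, and $\chi$ vanishes on $Z\cap\gen{D'}$. As $\chi$ was arbitrary, (F2) gives $Z\cap\gen{D'}=0$. Since the elements of $K/Z$ are $2$-nilpotent, the restricted ideal $\gen{D'}$ of $L$ consists of $2$-nilpotent elements and is zero. For the same reason $K/D$ has zero $2$-map. So $K$ is quaternionic, and (i) holds.
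\end{proof}

\section{Concluding remarks}

Each of the three conditions in Theorem \ref{solvable} is needed. In the examples below, $\F$ is algebraically closed and unlisted brackets are zero.

For (i), take $L=\F t\oplus N$, where $N$ is infinite-dimensional and abelian with zero $2$-map, $t^{[2]}=t$, and $\ad t$ is the identity on $N$. Its quotients by finite-dimensional ideals are infinite-dimensional, have zero center, and do not map onto $\slt$.

For (ii), take $L=\slt\ltimes\langle x,y,z\rangle$, where $\langle x,y\rangle$ is the natural module, $z$ is central, $x^{[2]}=z^{[2]}=z$ and $y^{[2]}=0$. Stabilizers have codimension at most $2$, so (ii) holds. Every nonzero ideal contains $x$ or $z$, so $I$ must be zero. Since $L'$ is not nilpotent, (i) and (iii) fail.

For (iii), let $H_n$ have basis $t,x_i,y_j,z_{ij}$ ($i=1,2$; $1\le j\le n$), with
\begin{gather*}
[t,x_i]=x_i,\qquad [t,y_j]=y_j,\qquad [x_i,y_j]=z_{ij},\\
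t^{[2]}=t,\qquad z_{ij}^{[2]}=z_{ij},\qquad x_i^{[2]}=y_j^{[2]}=0,
\end{gather*}
and put $K=H_n'$. The rank of both forms in (iii) is twice that of the matrix $(\chi(z_{ij}))$, so $u(H_n)^+$ is Lie solvable. Neither $H_n$ nor $K$ has a nonzero $2$-nilpotent restricted ideal, $H_n$ does not map onto $\slt$, and $K$ is not quaternionic for $n\ge2$. So only (iii) applies when $n\ge 2$, and $\dim H_n/Z(H_n)=n+3$ is unbounded. For the union $H_\infty$ of the $H_n$, the same observations show that $u(H_\infty)^+$ is not Lie solvable. Thus the finiteness assumption in (iii) cannot be dropped.

Finally, let $L$ be an ordinary Lie algebra in characteristic $2$. As in \cite{SU1}, write $U(L)=u(\hat L)$, where $\hat L$ is the restricted subalgebra of $U(L)$ generated by $L$. Since $U(\LL)$ is a domain, our three theorems apply to $\hat L$ with all $2$-nilpotent ideals equal to zero. Subalgebras of quaternionic algebras are quaternionic, and if $L$ has class at most $2$ then $\hat L=L+Z(\hat L)$. This gives the following.

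\begin{cor}
For a Lie algebra $L$ over a field of characteristic $2$, the following are equivalent: $U(L)^+$ is bounded Lie Engel; $U(L)^+$ is Lie nilpotent; $L\otimes_\F\bar\F$ is quaternionic.
\end{cor}

\end{document}
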